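\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ev}{ev}
\title{Counting models of uniform polynomial systems\\[3pt]
\large A Nullstellensatz for proofs of bounded degree}
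\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine exactly which uniformly generated polynomial systems are hard
for Nullstellensatz and Polynomial Calculus in positive characteristic.
Riis has shown that their degree is governed by a closed set of $p$-adic
integers, the hardness spectrum. We prove that $t$ lies in this set if and
only if the system has a solution over an infinite ordered set of size $t$
on which its sums can be evaluated. More generally, a uniform target
vanishes on all such solutions if and only if a fixed power of it has
derivations of bounded degree at all large sizes near $t$. For a
first-order sentence, the solutions are ordered models whose
quantifier-free sets can be counted modulo $p$. This is the algebraic
counterpart of the infinite-model criterion for tree-like resolution.

We also settle the converse of Kraj\'i\v cek's Euler criterion, which Riis
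left open. It is false: one sentence needs linear degree in every positive
characteristic and has no model with an Euler characteristic. The converse
becomes true when hardness is required of every Skolem normal form.
Finally, the hardness spectra of first-order sentences are exactly the
effectively closed subsets of $\Z_p$.
\end{abstract}

\section{Introduction}\label{sec:introduction}
A polynomial system with no solution over an algebraically closed field has
a refutation, but a family of such systems need not have refutations of
bounded degree. This paper identifies the obstruction for families
generated by fixed symmetric rules over a field of characteristic $p$. The
degree is unbounded exactly when the same rules have a solution over an
infinite ordered set on which their sums make sense.

The proof systems are Nullstellensatz (NS)~\cite{BIKPP} and Polynomial
Calculus (PC)~\cite{CEI}. The standard families come from first-order
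logic. A sentence $\varphi$ gives, for each $n$, equations $\Gamma_n$
expressing that $\varphi$ has a model with $n$ elements. Pigeonhole,
counting and ordering principles all arise in this way.

\paragraph{Complexity gaps and their criteria.}
A gap theorem ideally has two parts: a separation of easy from hard
families, and a criterion saying which are which. Riis's theorem for
tree-like resolution~\cite{RiisTree} has both. If $\varphi$ has no finite
model, its translations have polynomial-size refutations unless $\varphi$
has an infinite model, in which case they need exponential size. The same
criterion governs relativised resolution~\cite{DR} and
Lov\'asz--Schrijver rank~\cite{DM}.

For NS and PC the first part is now known. Improving~\cite{RiisLICS},
Riis~\cite{Riis} proved that every uniform family has one of four degree
profiles, with linear lower bounds in the hard cases. The profile is
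determined by the \emph{hardness spectrum} $\cH_p\subseteq\Z_p$, the set of
$p$-adic integers near which the degree is not eventually bounded. This set
is defined from the degrees themselves, so it does not tell us which
families are hard.

Infinite models cannot be the answer. A bijection from the universe onto
the universe minus a point exists in infinite sets, and summing its
equations refutes it in bounded degree. Kraj\'i\v cek~\cite{KrajEuler} found
a sufficient condition which takes counting into account: a solution
definable in a structure with a strong Euler characteristic excludes proofs
of bounded degree. Whether this criterion has a converse is left open
in~\cite[Section~11.3]{Riis}.

\paragraph{Counting models.}
A \emph{counting model modulo $p$} of $\varphi$ is an infinite model with a
linear order and a way of counting certain sets modulo $p$. These sets
include the quantifier-free ones and are closed under counting quantifiers.
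Points count as one, counting is additive, and double counting is valid.
Sets defined with ordinary quantifiers need not be counted. The order
supplies the higher $p$-adic digits: there is a unique $t\in\Z_p$, the
\emph{size} of the model, for which the number of increasing $j$-tuples is
$\binom tj$ for all $j$.

Our main result, for sentences, is the equality
\[
 \cH_p(\varphi)=\{\,t\in\Z_p:\ \varphi\text{ has a counting model modulo $p$ of size }t\,\}.
\]
The four profiles therefore have the following meaning.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Type & NS and PC degree & Sizes of counting models\\
\midrule
$\mathrm T_1$ & Bounded & There is no counting model\\
$\mathrm T_2$ & At least linear & Every $p$-adic integer\\
$\mathrm T_3$ & Periodically bounded or at least linear & A nonempty proper clopen set\\
$\mathrm T_4$ & Fluctuating, with linear peaks & A closed set which is not open\\
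\bottomrule
\end{tabular}
\end{center}
Theorem~\ref{thm:main} covers every uniform system of~\cite{Riis}, Boolean
or not, over every field of characteristic $p$. It also covers
consequences, and there it takes the form of Hilbert's Nullstellensatz. One
corollary is an exact model-theoretic test for membership of a first-order
search problem in black-box PPA.

\paragraph{The converse of the Euler criterion.}
The restriction to quantifier-free sets is essential. Relativise a sentence
to a set defined by one existential quantifier. We show that if the sentence
has an infinite model and no finite one, the result has linear degree in
every positive characteristic (Theorem~\ref{thm:relativisation}). For the
bijection above, the relativised sentence has no model with any Euler
characteristic. Thus the converse of Kraj\'i\v cek's criterion fails. The
same example gives logically equivalent sentences whose normal forms have
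types $\mathrm T_1$ and $\mathrm T_2$. Hardness which survives every change
of normal form does come from an Euler structure
(Theorem~\ref{thm:euler}).

\paragraph{The two directions of the proof.}
Given a solution on an infinite set $M$, place $n$ labels in $M$ and
evaluate a supposed refutation there. The axioms fail only through sums
over the unoccupied points. The refutation therefore writes $1$ as a
combination of such sums. We show that this is impossible when the number
of unoccupied points is divisible by a large power of $p$.

Given unbounded degree, form the ring of bounded-degree polynomials modulo
bounded-degree consequences, and add elements to the universe one at a
time. We need a witness for every nonzero sum. The Frobenius identity
$(\sum F)^p=\sum F^p$ provides it. This is where positive characteristic is
needed, and the theorem is false in characteristic zero
(Remark~\ref{rem:zero}).

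\paragraph{Antecedents and scope.}
Evaluating uniform equations in a structure with an abstract counting
function is Kraj\'i\v cek's idea~\cite{KrajEuler,KrajComb}, building on
Ajtai~\cite{Ajtai}. Part, Thapen and Tzameret~\cite{PTT} relate
constant-degree algebraic proofs to first-order theories over a universe
with built-in arithmetic. Our axioms for integration resemble those of
Harman and Snowden~\cite{HS}, and the definition of size follows the
$p$-adic dimensions of Etingof, Harman and Ostrik~\cite{EHO}. The trades of
Section~\ref{sec:soundness} are those of integral design
theory~\cite{GJ,Wilson}, and Section~\ref{sec:completeness} is a Henkin
construction.

The proof of Theorem~\ref{thm:main} does not use the results
of~\cite{Riis}. The passage from unbounded to linear degree, and from NS to
PC, is Riis's theorem, which we quote.

\paragraph{Outline of the paper.}
Section~\ref{sec:systems} defines uniform systems and their solutions.
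Section~\ref{sec:classification} states the main theorem and draws its
consequences. Sections~\ref{sec:soundness} and~\ref{sec:completeness} prove
its two directions. Section~\ref{sec:euler} treats the Euler criterion, and
Section~\ref{sec:spectra} determines the possible spectra.

\section{Uniform systems and their solutions}\label{sec:systems}
Fix a field $K$ of characteristic $p>0$. Write $[n]=\{0,\ldots,n-1\}$, and
write $[\![\theta]\!]$ for the indicator of a condition $\theta$.

\subsection{Templates and the quoted classification}
We use the framework of~\cite[Section~2]{Riis}. A \emph{basis system} is a
set of objects on which the permutations of $\mathbb N$ act. Each object has
a support of bounded size, assigned equivariantly, and is fixed by the
permutations fixing that support pointwise. Only finitely many objects are
supported in each $[n]$. Tuples of bounded length are the main example.

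A \emph{template} $\Gamma$ has a basis system of variables, with supports of
size at most $k\ge1$, and a basis system of axiom indices, with supports of
size at most $s$. It assigns a coefficient $c(a,\mu)\in K$ to each index $a$
and monomial $\mu$. The coefficients are invariant under permutations and
vanish when $\deg\mu>D$. The support of a monomial is the union of the
supports of its variables. The system $\Gamma_n$ consists of the polynomials
\[
 f_{a,n}=\sum_{\supp\mu\subseteq[n]}c(a,\mu)\,\mu,\qquad \supp a\subseteq[n].
\]
A \emph{target family} $G=(G_{b,n})$ is specified in the same way, with
degree bound $D'$. Refutation is the case of the single target $1$.

Let $I_d(n)$ be the span of the products $\mu f_{a,n}$ of degree at most
$d$. Its members are the polynomials with an NS derivation of degree at
most $d$. The \emph{hardness spectrum} $\cH_p(\Gamma)$ is the set of
$t\in\Z_p$ such that, for all $d$ and $l$, there are arbitrarily large
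$n\equiv t\pmod{p^l}$ with $1\notin I_d(n)$.

\begin{theorem}[{Riis~\cite[Theorems~3.1, 3.2 and Corollaries~3.3, 11.1]{Riis}}]\label{thm:riis}
Let $h(n)$ be the least NS degree, or the least PC degree, of a refutation
of $\Gamma_n$. Put $n_0=\max\{1,kD+s\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $d\ge1$ and let $q>kd+s$ be a power of $p$. If $n,n'\ge n_0$,
$n,n'>2(kd+s)$ and $n\equiv n'\pmod q$, then $h(n)\le d$ if and only if
$h(n')\le d$.
\item NS and PC have the same hardness spectrum. The type is
$\mathrm T_1$, $\mathrm T_2$, $\mathrm T_3$ or $\mathrm T_4$ according as
this set is empty, all of $\Z_p$, nonempty proper and clopen, or closed and
not open. In type $\mathrm T_2$ we have $h(n)=\Omega(n)$.
\end{enumerate}
\end{theorem}

A \emph{normalised sentence} $\varphi$ is a finite set of universally
quantified clauses with atoms $R(\bar x)$, $y=f(\bar x)$ and $x=y$. Its
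template over $\Fp$ has a variable for each instance of an atom $R(\bar x)$
or $y=f(\bar x)$. The axioms are the Boolean equations, the equations
\[
 \sum_j x^f_{\bar\imath,j}=1,\qquad
 x^f_{\bar\imath,j}\,x^f_{\bar\imath,j'}=0\quad(j\ne j'),
\]
and, for each instance of a clause, the product of the polynomials
indicating that its literals are false. We write $\cH_p(\varphi)$ for the
spectrum of this template.

\subsection{Integration spaces}
\begin{definition}[Integration space]\label{def:space}
Let $L$ be a field of characteristic $p$. An \emph{integration space} over
$L$ is an infinite linearly ordered set $M$ together with an $L$-algebra
$\cA_j$ of functions $M^j\to L$ for each $j\ge0$, and an $L$-linear map
$\int\colon\cA_1\to L$. The functions in these algebras are called
\emph{measurable}. They must satisfy three conditions.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item Constants and $[\![x<y]\!]$ are measurable. A measurable function
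remains so when its variables are permuted, identified, added or replaced
by elements of $M$.
\item If $f\in\cA_{j+1}$, then $\bar x\mapsto\int f(\bar x,y)\,dy$ belongs
to $\cA_j$.
\item $\int[\![y=m]\!]\,dy=1$ for all $m\in M$, and
$\iint f\,dx\,dy=\iint f\,dy\,dx$ for all $f\in\cA_2$.
\end{enumerate}
\end{definition}

A set is measurable if its indicator is. Iterated integrals may be taken in
any order, so $M^j$ with the lexicographic order is again an integration
space. If $\pi\colon A\to B$ is a bijection between measurable sets and has
a measurable graph, then
\begin{equation}\label{eq:change}
 \int_A g(\pi(x))\,dx=\iint[\![\pi(x)=y]\!]\,g(y)\,dy\,dx=\int_B g(y)\,dy .
\end{equation}

We identify a finite subset $H$ with its increasing enumeration, so
$\int_{|H|=j}$ is an integral over increasing $j$-tuples. A function defined
by finitely many cases, according to the relative order of its arguments,
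is measurable if each case is. Splitting into such cases and
applying~\eqref{eq:change} gives two rules. If $Z$ is measurable and $Y$ is
a finite set disjoint from it, then
\begin{align}
 \int_{H\subseteq Z\cup Y,\ |H|=j}f(H)
 &=\sum_{Y'\subseteq Y}\ \int_{H\subseteq Z,\ |H|=j-|Y'|}f(Y'\cup H),\label{eq:split}\\
 \int_{|H|=i}\int_{|H'|=j}f(H,H')
 &=\sum_l\int_{|U|=l}\ \sum_{\substack{H\cup H'=U\\|H|=i,\ |H'|=j}}f(H,H').\label{eq:union}
\end{align}

\begin{lemma}[Size]\label{lem:size}
For each measurable set $A\subseteq M^j$ there is a unique $|A|\in\Z_p$
such that
\[
 \int_{H\subseteq A,\ |H|=l}1=\binom{|A|}{l}\bmod p\qquad(l\ge0).
\]
Points have size $1$, and size is additive on disjoint unions. If
$\pi\colon A\to B$ has a measurable graph and all its fibres have size
$\rho$, then $|A|=\rho|B|$.
\end{lemma}
\begin{proof}
Call the integral $e_l(A)$. By~\eqref{eq:union}, $e_ie_j=\sum_lc_{ij}^le_l$,
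where $c_{ij}^l$ counts the ways to write an $l$-set as the union of an
$i$-set and a $j$-set. The polynomials $\binom xl$ have the same
multiplication table. Hence $\binom xl\mapsto e_l(A)$ is a homomorphism from
the ring of integer-valued polynomials to $L$. Modulo $p$, that ring is the
ring of locally constant functions $\Z_p\to\Fp$ by Mahler's theorem. Its
homomorphisms to a field are the point evaluations. This defines $|A|$.

Thus $P_A(u)=\sum_le_l(A)u^l$ equals $(1+u)^{|A|}$ in $\Fp[[u]]$. A point
has series $1+u$. Splitting a subset between two disjoint sets gives
$P_{A\cup B}=P_AP_B$. For the last assertion, a finite subset of $A$
corresponds to a finite subset of $B$ together with a nonempty subset of
each fibre over it. By~\eqref{eq:change},
\[
 P_A(u)=\sum_ie_i(B)\bigl((1+u)^\rho-1\bigr)^i=(1+u)^{\rho|B|}.\qedhere
\]
\end{proof}

The \emph{size} of the space is $|M|$. Choosing first $H'$ and then
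$H\setminus H'$ gives a third rule:
\begin{equation}\label{eq:marginal}
 \int_{H\subseteq Z,\ |H|=j}\ \sum_{H'\subseteq H,\ |H'|=i}g(H')
 =\binom{|Z|-i}{j-i}\int_{H'\subseteq Z,\ |H'|=i}g(H').
\end{equation}

\subsection{Solutions and counting models}
The objects of a basis system can be relabelled by elements of any ordered
set $M$. An object with support $H\subseteq M$, $|H|=j$, is uniquely of the
form $u[H]$, where $u$ has support $[j]$ and is transported along the
increasing bijection $[j]\to H$. The coefficients $c(a,\mu)$ extend to these
objects by invariance.

\begin{definition}[Solution]\label{def:solution}
Let $M$ be an integration space over a field $L\supseteq K$. A \emph{point}
$\xi$ gives a value in $L$ to each variable supported in $M$, in such a way
that $H\mapsto\xi(v[H])$ is measurable for every $v$. For an index $a$
supported in $M$, put
\begin{equation}\label{eq:value}
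 f_a(\xi)=\sum_{j\le kD}\ \int_{|H|=j}\ \sum_{\supp\mu=H}c(a,\mu)\,\mu(\xi).
\end{equation}
Define $G_b(\xi)$ similarly. The point is a \emph{solution of $\Gamma$ of
size $|M|$} if $f_a(\xi)=0$ for every $a$.
\end{definition}

The inner sum in~\eqref{eq:value} is finite. Its coefficients depend on $H$
only through the relative order of $H$ and $\supp a$, so the integrand is
measurable.

\begin{definition}[Counting model]
A \emph{counting model modulo $p$} of a sentence is a model which is also an
integration space over $\Fp$, and in which the basic relations and the
graphs of the basic functions are measurable.
\end{definition}

For a normalised sentence, counting models are the same as solutions over
$\Fp$. The Boolean equations force values $0$ and $1$. The collision
equations allow a function at most one value at each argument. The totality
equation forces at least one, because the zero function has integral zero.
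The clause equations then say that the clauses are true. The converse is
immediate from (I3).

\begin{example}
Take $M=\mathbb R$, the semialgebraic functions to $\Fp$, and integration
with respect to the Euler characteristic~\cite{vdD}. The increasing
$j$-tuples form an open cell, of characteristic $(-1)^j$. Every
semialgebraic structure on $\mathbb R$ is thus a counting model of size $-1$,
for every $p$.
\end{example}

\section{The Nullstellensatz and the four degree profiles}\label{sec:classification}
\begin{theorem}[Nullstellensatz for bounded degree]\label{thm:main}
Let $\Gamma$ be a template over a field $K$ of characteristic $p$, let $G$
be a target family, and let $t\in\Z_p$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $G_b$ vanishes at every solution of $\Gamma$ of size $t$, over
every extension field of $K$.
\item There are $e,d,l\ge1$ such that $(G_{b,n})^e\in I_d(n)$ for all
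sufficiently large $n\equiv t\pmod{p^l}$ and all $b$ supported in $[n]$.
\end{enumerate}
If $K=\Fp$ and $\Gamma$ contains the Boolean equations of all its
variables, then in \textup{(a)} it suffices to consider solutions over
$\Fp$, and in \textup{(b)} one may take $e=1$.
\end{theorem}

The proof occupies Sections~\ref{sec:soundness} and~\ref{sec:completeness}.
We first derive the criterion stated in the introduction.

\begin{corollary}[The criterion]\label{cor:criterion}
The spectrum $\cH_p(\Gamma)$ is the set of sizes of solutions of $\Gamma$.
For a normalised sentence it is the set of sizes of counting models modulo
$p$. If there is a solution of size $t$, then the NS and PC refutation
degrees satisfy
\[
 h(n)\ge c\,\min\{n,\ p^{v_p(n-t)}\}-c'\qquad(n\ge n_0),
\]
where $c>0$ and $c'$ depend only on $\Gamma$ and $p$.
\end{corollary}
\begin{proof}
For $G=1$, condition (a) says that there is no solution of size $t$, and
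condition (b) says that $t\notin\cH_p(\Gamma)$. This proves the first two
assertions.

For the bound, let $d\ge1$ satisfy $2(kd+s)<n$ and
$p(kd+s)\le p^{v_p(n-t)}$. The least power $q$ of $p$ exceeding $kd+s$ then
divides $n-t$. If $h(n)\le d$, Theorem~\ref{thm:riis}(i) bounds the degree
at all large sizes congruent to $t$ modulo $q$. This contradicts
$t\in\cH_p(\Gamma)$.
\end{proof}

With Theorem~\ref{thm:riis}(ii), this proves the table in the introduction.
In particular, a sentence has refutations of bounded degree at all large
sizes if and only if it has no counting model.

A normalised sentence with no finite model also defines a search problem.
The input is a structure on $\{0,1\}^m$, with function values given bit by
bit, and the task is to find a false clause instance. Buresh-Oppenheim and
Morioka~\cite{BM} separated such problems from standard classes by
model-theoretic and NS arguments. For PPA we obtain an exact test.

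\begin{corollary}[Membership in PPA]
This search problem belongs to PPA in the decision-tree model if and only if
the sentence has no counting model modulo $2$ of size $0$.
\end{corollary}
\begin{proof}
Membership is equivalent to the existence of NS refutations over
$\mathbb F_2$, of degree $m^{O(1)}$, for the bitwise
encoding~\cite{BCEIP,GKRS}. A graph variable is a product of $m$ bit
literals, and a bit is a sum of graph variables. These substitutions
translate refutations in both directions and change the degree by a factor
$O(m)$. Now $2^m\to0$ in $\Z_2$. By Corollary~\ref{cor:criterion}, the
degree of $\Gamma_{2^m}$ is $\Omega(2^m)$ if there is a counting model of
size $0$, and is eventually bounded otherwise.
\end{proof}

\begin{remark}[Characteristic zero]\label{rem:zero}
Consider the axioms $x_i^2=0$ and $\sum_ix_i=1$. They have no solution in
functions, since $x_i^2=0$ forces the integrand to vanish. In characteristic
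$p$ they are refuted by raising the sum to the $p$th power. In
characteristic zero, give a squarefree monomial of degree $j$ the value
$1/n(n-1)\cdots(n-j+1)$, and give all other monomials the value zero. This
functional sends $1$ to $1$ and annihilates $I_n(n)$. So the degree is
unbounded, and Theorem~\ref{thm:main} does not extend to that case.
\end{remark}

\section{From a solution to degree lower bounds}\label{sec:soundness}
This section proves that (b) implies (a). Fix an integration space $M$ of
size $t$.

\subsection{Placements and hole terms}
A \emph{board} consists of a finite set $\Lambda$ of labels and a finite set
$X\subseteq M$ of blocked points. A \emph{placement} is an injection
$\iota\colon\Lambda\to M\setminus X$. Its \emph{holes} are the points of
\[
 Z(\iota)=M\setminus(X\cup\iota(\Lambda)).
\]
This set has size $z=t-|X|-|\Lambda|$ for every placement. We call $z$ the
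\emph{excess} of the board.

\begin{definition}[Hole term]
Let $S\subseteq\Lambda$ and $j\ge1$, and let $f$ be measurable. The function
\[
 \iota\longmapsto\int_{H\subseteq Z(\iota),\ |H|=j}f(\iota|_S,H)
\]
is a \emph{hole term} with $j$ holes. Its \emph{level} is $|S|+j$.
\end{definition}

By~\eqref{eq:union}, a product of two hole terms is a sum of hole terms, and
the levels at most add. Fixing the positions of some labels, and blocking
those positions, turns hole terms into hole terms on a smaller board with
the same excess. The level falls if $S$ contained one of the fixed labels.

\begin{proposition}[Hole terms do not add up to a nonzero constant]\label{prop:holes}
Let $q>r\ge1$, with $q$ a power of $p$. Suppose a board has at least $qr^2$
labels and its excess is divisible by $q$. If a sum of hole terms of level
at most $r$ is constant, then that constant is zero.
\end{proposition}

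The divisibility is needed. The hole term with $S=\varnothing$ and $f=1$ is
the constant $\binom zj$.

\subsection{Trades}
Choose $j$ disjoint pairs in a finite set. For $\varepsilon\in\{0,1\}^j$,
let $Y_\varepsilon$ be the corresponding choice of one point from each pair.
The formal sum $\sum_\varepsilon(-1)^{|\varepsilon|}[Y_\varepsilon]$ of
$j$-sets is a \emph{trade}.

We use the two-row case of James's kernel intersection
theorem~\cite[Corollary~17.18]{James}. It holds over every field and says
the following. On a set of at least $2j$ points, a formal sum
$\sum_Yc_Y[Y]$ of $j$-sets is a linear combination of trades if and only if
$\sum_{Y\supseteq Y'}c_Y=0$ for every set $Y'$ with fewer than $j$ points.

\begin{lemma}\label{lem:trades}
Let $q>j\ge1$ be a power of $p$. On a set of $q-1+j$ points, the sum of all
$j$-sets is an $\Fp$-linear combination of trades.
\end{lemma}
\begin{proof}
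There are at least $2j$ points. A set of size $j-l$, with $1\le l\le j$,
lies in $\binom{q+l-1}{l}$ sets of size $j$. Since $l<q$, this number is
congruent modulo $p$ to $\binom{l-1}{l}=0$.
\end{proof}

\subsection{Removing the terms of top level}
The next lemma removes, among the terms of top level, those with the fewest
holes. It costs $q-1$ labels.

\begin{lemma}[One elimination step]\label{lem:step}
Let $q>r\ge j\ge1$, with $q$ a power of $p$. Take a board with at least
$q-1$ labels and excess $z$ divisible by $q$. Suppose a constant $\gamma$ is
a sum of hole terms of level at most $r$, in which all terms of level $r$
have at least $j$ holes. Then the same holds with $j+1$ in place of $j$, on
a board with $q-1$ fewer labels and the same excess.
\end{lemma}
\begin{proof}
Write $\Phi$ for the given sum. Call a hole term \emph{good} if its level is
below $r$, or if its level is $r$ and it has more than $j$ holes.

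Choose a set $\Lambda_0$ of $q-1$ labels and a set $O$ of $q-1$ unblocked
points. The new board has labels $\Lambda'=\Lambda\setminus\Lambda_0$ and
blocked set $X\cup O$. Let $\iota$ be a placement on it, with holes $Z$.
Extend $\iota$ by a fixed bijection $\Lambda_0\to O$ and evaluate $\Phi$.
This gives
\begin{equation}\label{eq:top}
 \gamma=\int_{H\subseteq Z,\ |H|=j}F(\iota,H)+\text{good terms}.
\end{equation}
Here $F(\iota,H)$ is the sum of the integrands $f(\iota|_S,H)$ of those
terms of $\Phi$ which have $j$ holes, $|S|=r-j$ and $S\subseteq\Lambda'$.
It is defined for every $j$-set $H\subseteq M$. We must show that the
integral in~\eqref{eq:top} is a sum of good terms.

\emph{Applying one trade.}
Fix a trade on the abstract set $O\sqcup[j]$. Each $j$-set $H\subseteq Z$
identifies $[j]$ with $H$ in increasing order. The trade then gives $j$
pairs in $O\cup H$ and choices $Y_\varepsilon(H)$. Fix distinct labels
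$\lambda_1,\ldots,\lambda_j\in\Lambda_0$. Extend $\iota$ to a placement
$\iota_\varepsilon$ on the original board as follows. Put $\lambda_i$ on the
point of the $i$th pair which is not in $Y_\varepsilon(H)$. Put the other
$q-1-j$ labels of $\Lambda_0$ on the $q-1-j$ unpaired points, by a fixed
rule independent of $\varepsilon$. Then
\[
 Z(\iota_\varepsilon)=(Z\setminus H)\cup Y_\varepsilon(H),\qquad
 \sum_\varepsilon(-1)^{|\varepsilon|}\Phi(\iota_\varepsilon)=0,
\]
the second identity holding because $\Phi$ is constant.

Consider a term of $\Phi$ with label set $S$ and $j'$ holes.
By~\eqref{eq:split}, its value at $\iota_\varepsilon$ is a sum, over
$I\subseteq\{1,\ldots,j\}$, of the integrals
\begin{equation}\label{eq:summand}
 \int_{H'\subseteq Z\setminus H,\ |H'|=j'-|I|}
 f\bigl(\iota_\varepsilon|_S,\ Y_{\varepsilon,I}(H)\cup H'\bigr),
\end{equation}
where $Y_{\varepsilon,I}(H)$ is the part of $Y_\varepsilon(H)$ in the pairs
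indexed by $I$. If some $i\notin I$ has $\lambda_i\notin S$,
then~\eqref{eq:summand} is independent of $\varepsilon_i$ and cancels in the
alternating sum. Every remaining summand has
$|I|+|S\cap\Lambda_0|\ge j$.

Now integrate over $H\subseteq Z$. By~\eqref{eq:union}, each remaining
summand becomes a hole term on the new board. It has $j+j'-|I|$ holes, and
its level is
\[
 |S\cap\Lambda'|+j+j'-|I|
 =(|S|+j')-\bigl(|I|+|S\cap\Lambda_0|-j\bigr)\le r .
\]
If it is not good, then $j'=|I|$, $|S|+j'=r$ and
$|I|+|S\cap\Lambda_0|=j$. The hypothesis on terms of level $r$ gives
$j'\ge j$. Hence $|I|=j'=j$ and $S\subseteq\Lambda'$. These summands are
exactly the ones which make up $F(\iota,Y_\varepsilon(H))$. It follows that
\begin{equation}\label{eq:tradegood}
 \int_{H\subseteq Z,\ |H|=j}\ \sum_\varepsilon(-1)^{|\varepsilon|}
 F(\iota,Y_\varepsilon(H))
\end{equation}
is a sum of good terms.

\emph{Combining the trades.}
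Apply Lemma~\ref{lem:trades} to $O\sqcup[j]$, and take the corresponding
combination of the expressions~\eqref{eq:tradegood}. We find that
\[
 \int_{H\subseteq Z,\ |H|=j}\ \sum_{Y\subseteq O\cup H,\ |Y|=j}F(\iota,Y)
\]
is a sum of good terms. Sort the sets $Y$ by $i=|Y\cap H|$.
By~\eqref{eq:marginal}, the last expression equals
\[
 \sum_{i=0}^{j}\binom{z-i}{j-i}\int_{H'\subseteq Z,\ |H'|=i}\
 \sum_{O'\subseteq O,\ |O'|=j-i}F(\iota,O'\cup H').
\]
The summand $i=0$ vanishes, since $q\mid z$ and $1\le j<q$. The summands
with $0<i<j$ are sums of hole terms of level $r-j+i<r$. The summand $i=j$ is
the integral in~\eqref{eq:top}. That integral is therefore a sum of good
terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holes}]
Apply Lemma~\ref{lem:step} with $j=1,\ldots,r$. A term of level $r$ has at
most $r$ holes, so no such term remains. Repeat at levels $r-1,\ldots,1$.
This takes $r(r+1)/2\le r^2$ steps, so there are enough labels. At the end
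the constant is an empty sum. Since $M$ is infinite, the final board has a
placement, and the constant is zero.
\end{proof}

\subsection{Evaluating a derivation}
\begin{proof}[Proof that \textup{(b)} implies \textup{(a)}]
Let $e,d,l$ be as in (b), and let $\xi$ be a solution on $M$ with
$G_b(\xi)=\gamma$. Put $r=\max\{1,\ k(d+D)+s,\ ekD'\}$. Choose a power
$q>r$ of $p$ with $q\ge p^l$, and a large $n\equiv t\pmod q$.

An injection $\iota\colon[n]\to M$ gives a ring homomorphism $\ev_\iota$
which sends a variable $v$ supported in $[n]$ to $\xi(\iota v)$. Choose
$b_0$ supported in $[n]$ and a bijection $\supp b_0\to\supp b$ carrying
$b_0$ to $b$. Consider only injections which extend this bijection. They
are the placements on a board of excess $t-n$, with at least $qr^2$ labels
when $n$ is large.

Apply~\eqref{eq:split} to the formula~\eqref{eq:value} for
$f_{\iota a}(\xi)$, taking $Y=\iota([n])$. The sets $H\subseteq Y$
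contribute $\ev_\iota(f_{a,n})$. The other sets contribute hole terms of
level at most $kD+s$. Since $f_{\iota a}(\xi)=0$, the function
$\iota\mapsto\ev_\iota(f_{a,n})$ is a sum of such terms. Multiplication by a
monomial of degree at most $d$ adds at most $kd$ to the level. Thus every
member of $I_d(n)$ evaluates to a sum of hole terms of level at most $r$.

In the same way, $\ev_\iota(G_{b_0,n})$ is $\gamma$ plus hole terms of level
at most $kD'$. Its $e$th power is $\gamma^e$ plus hole terms of level at
most $r$. Since $(G_{b_0,n})^e\in I_d(n)$, the constant $\gamma^e$ is a sum
of hole terms of level at most $r$. Proposition~\ref{prop:holes} gives
$\gamma=0$.
\end{proof}

\section{From unbounded degree to a solution}\label{sec:completeness}
Suppose that (b) fails. We construct a solution of size $t$ at which some
target is nonzero.

For each $i$ there are $n_i\ge i$ with $n_i\equiv t\pmod{p^i}$, and an index
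$b_i$, such that $(G_{b_i,n_i})^i\notin I_{i+iD'}(n_i)$. Multiplication by
further copies of the target shows that $(G_{b_i,n_i})^e\notin I_i(n_i)$ for
every $e\le i$. Pass to a subsequence on which $b_i=b[H_i]$ for one object
$b$ with support $[j_0]$. Then $n_i\to\infty$, $n_i\to t$ in $\Z_p$, and
\begin{equation}\label{eq:hard}
 (G_{b[H_i],n_i})^e\notin I_d(n_i)\qquad
 \text{for all $e,d$ and all sufficiently large $i$.}
\end{equation}

\subsection{The rings of bounded-degree functions}
Let $C$ be a finite set of symbols. Consider sequences $F=(F_i)$ in which
$F_i$ maps $[n_i]^C$ to the polynomial ring of $\Gamma_{n_i}$, and all
values of all $F_i$ have degree below one common bound. They form a
$K$-algebra under pointwise operations. Call $F$ \emph{derivable} if there
is a $d$ such that, for all large $i$, every value of $F_i$ lies in
$I_d(n_i)$. The derivable sequences form an ideal. Let $R_C$ be the
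quotient.

Renaming, identifying and adding symbols give homomorphisms between these
rings. For infinite $C$, let $R_C$ be the direct limit over its finite
subsets. The indicators $[\![x<y]\!]$ and $[\![x=y]\!]$ of the usual order
and equality on $[n_i]$ give idempotents.

Since $I_d(n_i)$ is a vector space, summing over a new symbol $y$ defines an
$R_C$-linear map
\[
 \Sigma_y\colon R_{C\cup\{y\}}\longrightarrow R_C .
\]
It commutes with renamings of the other symbols, and two such maps commute
with each other. In characteristic $p$ it also satisfies
\begin{equation}\label{eq:frobenius}
 \Sigma_y(F^p)=(\Sigma_yF)^p .
\end{equation}

\subsection{Witnesses for nonzero sums}
A \emph{state} is a set $C$, a field $L\supseteq K$ and a $K$-algebra
homomorphism $\omega\colon R_C\to L$. For a state, put
\[
 B=R_{C\cup\{y\}}\otimes_{R_C}L .
\]
Summation induces an $L$-linear map $\Sigma\colon B\to L$. For $c\in C$,
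substituting $c$ for $y$ and applying $\omega$ gives an $L$-algebra
homomorphism $B\to L$, written $\beta\mapsto\beta(c)$.

\begin{lemma}[Witnesses]\label{lem:witness}
Every state extends to a state in which $\Sigma\beta\ne0$ implies
$\beta(c)\ne0$ for some $c\in C$.
\end{lemma}
\begin{proof}
The $p$th power map is additive, so~\eqref{eq:frobenius} gives
$\Sigma(\beta^p)=(\Sigma\beta)^p$ for all $\beta\in B$. If
$\Sigma\beta\ne0$, it follows that $\beta$ is not nilpotent. Some prime
ideal of $B$ therefore omits $\beta$. Let $L'$ be the fraction field of the
quotient. The map $R_{C\cup\{y\}}\to B\to L'$ is a state extending $\omega$,
and in it the new symbol is a witness for $\beta$.

Do this by transfinite recursion for all the elements $\beta$ of the
original $B$ with $\Sigma\beta\ne0$, taking unions at limits. Extension
preserves both the value $\Sigma\beta$ and any witness already found. Repeat
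the whole process countably many times. An element $\beta$ for the final
state involves finitely many symbols and scalars, so it was treated in one
of these rounds.
\end{proof}

\subsection{The integration space}
\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Take $j_0$ symbols. Let $\widehat G$ be the function which sends an
increasing tuple $H$ to $G_{b[H],n_i}$, and every other tuple to zero.
By~\eqref{eq:hard}, its class is not nilpotent. Hence there is a state with
$\omega(\widehat G)\ne0$. Extend it by Lemma~\ref{lem:witness}.

Write $c\sim c'$ if $\omega([\![c=c']\!])=1$, and put $M=C/{\sim}$.
Idempotents have value $0$ or $1$ in a field. The laws of equality and
linear order hold in every $[n_i]$, so they are identities among these
idempotents. Thus $\sim$ is an equivalence relation, and
$\omega([\![c<c']\!])$ defines a linear order on $M$. The identity
$[\![c=c']\!](F(c)-F(c'))=0$ shows that values under $\omega$ depend only on
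equivalence classes.

The set $M$ is infinite. Given $c_1,\ldots,c_j$, the indicator that $y$ is
the least label different from all of them has sum $1$ for large $i$. Its
witness is inequivalent to each of $c_1,\ldots,c_j$.

Let $\cA_j$ be the $L$-span of the functions
$\bar m\mapsto\omega(F(\bar m))$, where
$F\in R_{C\cup\{y_1,\ldots,y_j\}}$. The members of $\cA_1$ are the functions
$\beta(\cdot)$ with $\beta\in B$. Define
\[
 \int\beta(y)\,dy=\Sigma\beta .
\]
This is well defined by Lemma~\ref{lem:witness}: if $\beta$ vanishes on $M$,
then $\Sigma\beta=0$. Condition (I1) is clear. Condition (I2) holds because
summation commutes with substitution. Condition (I3) holds because it holds
for the finite sums over $[n_i]$. Moreover,
\[
 \int_{|H|=j}1=\omega\Bigl(\Bigl(\tbinom{n_i}{j}\Bigr)_i\Bigr)=\binom tj,
\]
since $n_i\to t$. So $M$ is an integration space of size $t$.

For a variable $v$ with support $[j]$, let $F_v$ send an increasing tuple
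$H$ to the variable $v[H]$, and other tuples to zero. Define
$\xi(v[H])=\omega(F_v(H))$. For an axiom index $a$, the function
$H\mapsto f_{a[H],n_i}$ is derivable, so its class is zero. This function is
built from the $F_v$, order indicators and scalars by the
formula~\eqref{eq:value}, with finite sums in place of integrals. The map
$\omega$ respects ring operations and turns these sums into integrals. Hence
$f_{a[H]}(\xi)=0$, and $\xi$ is a solution.

The initial $j_0$ symbols form an increasing tuple $H$, because
$\omega(\widehat G)\ne0$. The same calculation gives
$G_{b[H]}(\xi)=\omega(\widehat G)\ne0$. Thus (a) fails.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Suppose $K=\Fp$ and the Boolean equations are present. For a polynomial $F$
of degree at most $d$ we have $F^p=F(x_1^p,x_2^p,\ldots)$, so
$F^p-F\in I_{pd}(n)$. Every element of every $R_C$ therefore satisfies
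$F^p=F$, and all the fields in the construction can be taken to be $\Fp$.

Similarly, a bounded-degree derivation of $G^e$ gives one of $G^{p^m}$ for
any fixed $p^m\ge e$, and hence one of $G$.
\end{proof}

\section{The converse of the Euler criterion}\label{sec:euler}
An \emph{Euler characteristic} on a structure assigns to each set definable
with parameters an element of a commutative ring with $1\ne0$. It gives
points the value $1$, respects disjoint unions and products, and is
invariant under definable bijections. It is \emph{strong} if it also
satisfies the fibre rule of Lemma~\ref{lem:size}. Kraj\'i\v cek's
criterion~\cite[Theorem~6.1]{KrajEuler} deduces degree lower bounds from a
solution which is definable in a structure with a strong Euler
characteristic. We show that linear degree does not require such a
solution, even if the fibre rule is dropped.

\subsection{Existential relativisation}
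Let $\varphi$ be a normalised sentence with at least one constant. Add a
binary relation $W$ and, for each function $f$, a function $f^*$ of twice
the arity. The sentence $\varphi^\exists$ consists of the clauses
\begin{align}
 \textstyle\bigwedge_iW(x_i,y_i)\wedge u=f(\bar x)\wedge w=f^*(\bar x,\bar y)
   &\ \longrightarrow\ W(u,w),\label{eq:closure}\\
 \textstyle\bigwedge_iW(x_i,y_i)&\ \longrightarrow\ C(\bar x),\label{eq:guarded}
\end{align}
for all functions $f$, including constants, and all clauses $C$ of
$\varphi$. They imply that
\[
 U=\{x:\exists y\,W(x,y)\}
\]
is a nonempty substructure satisfying $\varphi$. Conversely, a model of
$\varphi$ gives a model of $\varphi^\exists$ in which $W$ is always true. So
$\varphi^\exists$ has a model, or a finite model, exactly when $\varphi$
does.

\begin{theorem}[Infinite models after relativisation]\label{thm:relativisation}
Suppose $\varphi$ has no finite model. If it has no model at all, then
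$\varphi^\exists$ has type $\mathrm T_1$ for every $p$. If it has an
infinite model, then $\varphi^\exists$ has type $\mathrm T_2$ for every $p$.
In that case its NS and PC degrees are $\Omega(n)$.
\end{theorem}
\begin{proof}
The first case follows from Corollary~\ref{cor:criterion}. For the second
we use the induction principle
\[
 1-a_0,\qquad a_m(1-a_{m+1})\quad(m<N),\qquad a_N,\qquad a_m^2-a_m\quad(m\le N).
\]
Its NS refutations have degree $\Omega(\log N)$ over every
field~\cite{BP,dRMNR}.

Let $M$ be an infinite model of $\varphi$, and let $M_m$ be the finite set
of values of closed terms of depth at most $m$. Fix $N$, take
$n\ge\max\{|M_{N+1}|,N+1\}$, and regard $M_{N+1}$ as a subset of $[n]$. In
the equations for $\varphi^\exists$ at size $n$, fix the relations and
functions of $\varphi$ so that they agree with $M$ on arguments from $M_N$.
Substitute
\[
 W(x,y)=\begin{cases}a_y&\text{if }y\le N\text{ and }x\in M_y,\\
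 0&\text{otherwise.}\end{cases}
\]
Fix $f^*(\bar x,\bar y)=\max_iy_i+1$ when this maximum is below $N$, and
give $f^*$ the value $0$ in all other cases, including when $f$ is a
constant.

The totality and collision equations become zero, and each Boolean equation
becomes zero or $a_m^2-a_m$. An instance of~\eqref{eq:guarded} becomes zero,
because either a guard is zero or $\bar x$ lies in $M_N$, where $C$ holds.

Consider an instance of~\eqref{eq:closure} which does not become zero. For a
constant it becomes $1-a_0$. Otherwise put $m=\max_iy_i$. If $m=N$, it
becomes a multiple of $a_N$. If $m<N$, then $f(\bar x)\in M_{m+1}$, and it
becomes a multiple of $a_m(1-a_{m+1})$.

Thus a refutation at size $n$ gives a refutation of the induction principle
of no larger degree. Since $N$ was arbitrary, the NS degree tends to
infinity with $n$. The spectrum is all of $\Z_p$, and
Theorem~\ref{thm:riis}(ii) applies.
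\end{proof}

A \emph{normal form} of a first-order sentence is a normalised sentence
obtained from a logically equivalent one by Skolemising, flattening terms
and converting to clauses.

\begin{corollary}[The converse is false]\label{cor:converse}
There is a normalised sentence $\psi$ with no finite model which has the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its NS and PC degrees are $\Omega(n)$ in every positive
characteristic.
\item No model of $\psi$ is definable in a structure with an Euler
characteristic.
\item Another normal form of $\psi$ has type $\mathrm T_1$ for every $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\varphi$ be the normalised form of
\[
 g(f(x))=x,\qquad f(x)\ne c,\qquad y=c\ \vee\ f(g(y))=y,
\]
and let $\psi=\varphi^\exists$. The natural numbers are a model of
$\varphi$, so (i) follows from Theorem~\ref{thm:relativisation}. In any
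model of $\psi$, the function $f$ is a definable bijection from $U$ onto
$U\setminus\{c\}$. An Euler characteristic would give $\chi(U)=\chi(U)-1$,
proving (ii).

For (iii), conjoin the valid sentence
$\forall x\,\exists y\,\forall y'\,(W(x,y')\to W(x,y))$. Its Skolem function
$\sigma$ gives $U=\{x:W(x,\sigma(x))\}$. In a counting model this set is
measurable, and Lemma~\ref{lem:size} gives $|U|=|U|-1$. So there is no
counting model, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{Hardness in every normal form}
The counterexample depends on a quantifier for which no Skolem function has
been named. The next theorem shows that this is the only way in which the
converse can fail.

\begin{theorem}[The corrected converse]\label{thm:euler}
For a first-order sentence $\varphi$ and $t\in\Z_p$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every normal form of $\varphi$ has $t$ in its hardness spectrum.
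\item $\varphi$ has a counting model modulo $p$ of size $t$ in which every
formula in the vocabulary of $\varphi$ has a Skolem function with a
measurable graph.
\end{enumerate}
A model as in \textup{(ii)} has a strong Euler characteristic with values in
$\Z_p$, and its universe has characteristic $t$.
\end{theorem}
\begin{proof}
Substituting a function $\sigma$ with a measurable graph preserves
measurability, since
\[
 f(\bar x,\sigma(\bar x))=\int[\![y=\sigma(\bar x)]\!]\,f(\bar x,y)\,dy .
\]
If (ii) holds, the Skolem functions of any normal form can be interpreted by
compositions of the given ones. This produces a counting model of that
normal form, and Corollary~\ref{cor:criterion} gives (i).

Assume (i), and enumerate the formulas $\theta_l(\bar x,y)$ in the
vocabulary of $\varphi$. The sentence
\[
 \varphi\ \wedge\ \bigwedge_{l\le i}\forall\bar x\,\exists y\,
 \bigl(\exists y'\,\theta_l(\bar x,y')\to\theta_l(\bar x,y)\bigr)
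\]
is equivalent to $\varphi$. By Corollary~\ref{cor:criterion}, a normal form
of it has a counting model $M_i$ of size $t$. In $M_i$, each of
$\theta_1,\ldots,\theta_i$ has a Skolem function with a measurable graph.

Take a nonprincipal ultraproduct of the $M_i$. Its measurable functions are
the ultraproducts of measurable functions, and their integrals are the
ultralimits in the finite field $\Fp$. Conditions (I1)--(I3), the size $t$
and the Skolem properties all pass to the ultraproduct by \L o\'s's theorem.
This proves (ii).

Finally, in a model as in (ii), $\exists y\,\theta(\bar x,y)$ is equivalent
to $\theta(\bar x,\sigma(\bar x))$. By induction on formulas, every
definable set is measurable. Lemma~\ref{lem:size} then says that size is a
strong Euler characteristic. Invariance under bijections and
multiplicativity are special cases of the fibre rule.
\end{proof}

\section{Every effectively closed set is a spectrum}\label{sec:spectra}
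A subset of $\Z_p$ is \emph{effectively closed} if its complement is the
union of a computably enumerable set of residue classes. The criterion
allows us to control a spectrum from above without constructing any
refutation.

\begin{theorem}[The possible spectra]\label{thm:spectra}
A set $E\subseteq\Z_p$ is the hardness spectrum of a normalised sentence with
no finite model if and only if it is effectively closed.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:riis}(i), the complement of a spectrum is the union of
the classes $n+q\Z_p$ for which some $d\ge1$ satisfies $q>kd+s$,
$n\ge n_0$, $n>2(kd+s)$ and $1\in I_d(n)$. These conditions are decidable.

Conversely, let $E$ be effectively closed. There is a Turing machine with
one semi-infinite tape which halts on the base-$p$ digit sequence of $t$
exactly when $t\notin E$. Insert idle steps so that, for $l\ge2$, its first
$l+1$ steps scan only the first $l$ cells. Let $\theta$ be a normalised
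sentence which describes the following data, using functions for all
existential statements.
\begin{enumerate}
\item A subset of the universe, whose elements are called levels. It is
linearly ordered, with a first level, a last level and a successor function.
\item For each level $i$, a set $N_i$ and a digit $a_i\in[p]$. The first set
is the universe and the last is empty. If $i$ is not last, then $N_i$ is the
disjoint union of $a_i$ named points and $p$ injective images of $N_{i+1}$.
\item A table, indexed by pairs of levels, which obeys the local transition
rules of the machine, starts from the tape $(a_i)$, and contains no halting
state.
\end{enumerate}

Take a counting model of $\theta$ of size $t$. The successors of the first
level never reach the last in finitely many steps, since otherwise the
universe would be finite. Lemma~\ref{lem:size} gives
$|N_i|=a_i+p\,|N_{i+1}|$, so $a_0,a_1,\ldots$ are the digits of $t$. The
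table contains the entire run on these digits, and hence $t\in E$.

Now take $t\in E$ and $l\ge2$, and put $n_l=(t\bmod p^l)+p^l$. Then $\theta$
has a model of size $n_l$, with $l+2\le n_l$ levels and the digits of $n_l$.
Indeed, for $l+1$ steps the machine behaves as it does on $t$, so it does
not halt.

Let $\eta$ say, in a disjoint vocabulary, that an injective function omits a
point. It has no finite model, and its NS degree is
$\Omega(n)$~\cite[Section~13]{Riis}. Put $\varphi=\theta\wedge\eta$. A
counting model of $\varphi$ is one of $\theta$, so
$\cH_p(\varphi)\subseteq E$ by Corollary~\ref{cor:criterion}. For $t\in E$,
substitute the model of $\theta$ of size $n_l$ into a refutation of
$\varphi$. This leaves a refutation of $\eta$, so the degree at $n_l$ is
$\Omega(n_l)$. Since $n_l\to t$ in $\Z_p$, we have $t\in\cH_p(\varphi)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
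In positive characteristic, a uniform system has no refutations of bounded
degree near $t$ exactly when it has a solution of size $t$. For first-order
sentences these solutions are ordered models with counting modulo $p$ on
quantifier-free sets. Together with Riis's linear bound, this gives the gap
theorem for NS and PC the same two parts as the gap theorem for tree-like
resolution. Every lower bound on the growth of the degree is witnessed by a
model, and the absence of a model yields refutations of bounded degree.

Euler structures count more sets than these proof systems can. A single
existential quantifier already separates the two notions, and hardness in
every Skolem normal form closes the difference. The order in a counting
model is used twice: to define its $p$-adic size, and to apply the trades in
Lemma~\ref{lem:step}. We do not know whether it can be replaced by a
$\Z_p$-valued count of quantifier-free sets and of their quotients by
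permutations of coordinates.

\begin{thebibliography}{99}\small
\bibitem{Ajtai} M. Ajtai, Symmetric systems of linear equations modulo $p$,
ECCC Report TR94-015, 1994.
\bibitem{BCEIP} P. Beame, S. Cook, J. Edmonds, R. Impagliazzo and
T. Pitassi, The relative complexity of NP search problems,
\emph{J. Comput. System Sci.} 57 (1998), 3--19.
\bibitem{BIKPP} P. Beame, R. Impagliazzo, J. Kraj\'i\v cek, T. Pitassi and
P. Pudl\'ak, Lower bounds on Hilbert's Nullstellensatz and propositional
proofs, \emph{Proc. London Math. Soc.} 73 (1996), 1--26.
\bibitem{BM} J. Buresh-Oppenheim and T. Morioka, Relativized NP search
problems and propositional proof systems, \emph{CCC 2004}.
\bibitem{BP} S. Buss and T. Pitassi, Good degree bounds on Nullstellensatz
refutations of the induction principle, \emph{J. Comput. System Sci.} 57
(1998), 162--171.
\bibitem{CEI} M. Clegg, J. Edmonds and R. Impagliazzo, Using the Groebner
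basis algorithm to find proofs of unsatisfiability, \emph{STOC 1996}.
\bibitem{DM} S. Dantchev and B. Martin, Rank complexity gap for
Lov\'asz--Schrijver and Sherali--Adams proof systems,
\emph{Comput. Complexity} 22 (2013).
\bibitem{DR} S. Dantchev and S. Riis, On relativisation and complexity gap
for resolution-based proof systems, \emph{CSL 2003}.
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal
Structures}, Cambridge University Press, 1998.
\bibitem{EHO} P. Etingof, N. Harman and V. Ostrik, $p$-adic dimensions in
symmetric tensor categories in characteristic $p$, \emph{Quantum Topol.} 9
(2018).
\bibitem{GKRS} M. G\"o\"os, P. Kamath, R. Robere and D. Sokolov, Adventures
in monotone complexity and TFNP, \emph{ITCS 2019}.
\bibitem{GJ} J. Graver and W. Jurkat, The module structure of integral
designs, \emph{J. Combin. Theory Ser. A} 15 (1973), 75--90.
\bibitem{HS} N. Harman and A. Snowden, Oligomorphic groups and tensor
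categories, arXiv:2204.04526.
\bibitem{James} G. D. James, \emph{The Representation Theory of the
Symmetric Groups}, Lecture Notes in Mathematics 682, Springer, 1978.
\bibitem{KrajEuler} J. Kraj\'i\v cek, Uniform families of polynomial
equations over a finite field and structures admitting an Euler
characteristic of definable sets, \emph{Proc. London Math. Soc.} 81 (2000),
257--284.
\bibitem{KrajComb} J. Kraj\'i\v cek, Combinatorics of first order structures
and propositional proof systems, \emph{Arch. Math. Logic} 43 (2004),
427--441.
\bibitem{PTT} F. Part, N. Thapen and I. Tzameret, First-order reasoning and
efficient semi-algebraic proofs, arXiv:2105.07531.
\bibitem{dRMNR} S. F. de Rezende, O. Meir, J. Nordstr\"om and R. Robere,
Nullstellensatz size-degree trade-offs from reversible pebbling,
\emph{Comput. Complexity} 30 (2021).
\bibitem{RiisTree} S. Riis, A complexity gap for tree resolution,
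\emph{Comput. Complexity} 10 (2001), 179--209.
\bibitem{RiisLICS} S. Riis, On the asymptotic Nullstellensatz and Polynomial
Calculus proof complexity, \emph{LICS 2008}.
\bibitem{Riis} S. Riis, Degree profiles of uniform polynomial consequences:
linear lower bounds for Nullstellensatz and Polynomial Calculus,
arXiv:2611.07280, 2026.
\bibitem{Wilson} R. M. Wilson, The necessary conditions for $t$-designs are
sufficient for something, \emph{Utilitas Math.} 4 (1973), 207--215.
\end{thebibliography}
\end{document}
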